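\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Small-mass limit of a diatomic FPU system]{\bf The small-mass limit of a diatomic FPU system \\ at finite energy density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the infinite diatomic Fermi--Pasta--Ulam (FPU) system as the mass ratio $\eps^2$ tends to zero. The displacements need not be small or decaying, and the light particles need not start near the midpoints of their neighbors. We prove that the heavy particles follow a monoatomic chain whose bonds depend on the actions of the light particles. For bounded data the error is $\mathcal{O}(\eps a+\eps^2)$, where $a$ is the amplitude of the light particles, whereas the usual monoatomic FPU system has the error $\mathcal{O}(a^2+\eps^2)$. Both approximations stay valid up to times of order $|\log\eps|$. The rates and the time scale are optimal. For a class of convex potentials which includes the Toda potential, convergence with rate $\eps$ holds for all data of finite energy density. In thermal equilibrium the limit is a chain with independent random bonds.
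\end{abstract}

\maketitle

\section{Introduction}

We study an infinite Fermi--Pasta--Ulam (FPU) system in which particles of mass $1$ alternate with particles of mass $\eps^2$, $0<\eps<1$. For $j\in\Z$, let $Q_j$ be the displacement of the $j$th heavy particle, and $q_j$ that of the light particle to its right. Neighbors interact through a potential $W:\R\to\R$. The energy is the formal sum
$$
\sum_{j\in\Z}\ \frac12\dot Q_j^2+\frac12\eps^2\dot q_j^2+W(q_j-Q_j)+W(Q_{j+1}-q_j),
$$
and Newton's equations read
\begin{align}
\ddot Q_j&=W'(q_j-Q_j)-W'(Q_j-q_{j-1}),\label{heavy}\\
\eps^2\ddot q_j&=W'(Q_{j+1}-q_j)-W'(q_j-Q_j).\label{light}
\end{align}
For $\eps=0$, equation \eqref{light} is solved by placing each light particle at the midpoint of its neighbors. Then \eqref{heavy} turns into the monoatomic FPU system
\begin{equation}\label{mono}
\ddot Q_j=W'(U_j)-W'(U_{j-1}),\qquad U_j:=\tfrac12(Q_{j+1}-Q_j).
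\end{equation}

This reduction was proposed in \cite{JSV} and underlies the theory of traveling waves at small mass ratio \cite{HW,LP}. Pelinovsky and Schneider \cite{PS} justified it for the initial-value problem. They take $W\in C^3$ with $W''(0)>0$ and an $\ell^2$ solution of \eqref{mono} with small strains $U_j$. They show that an initial error of order $\eps$ keeps this order on a fixed time interval. Their energy estimate also requires $\dot q_j(0)=\mathcal{O}(1)$, so that the light particles carry almost no energy. In a thermal state, by contrast, $\dot q_j$ is of order $\eps^{-1}$, the strains are unbounded, and the total energy is infinite. {\em Our aim is to determine the limit for general data, thermal states included, and to find the optimal error and time scale of the approximation.}

In finite dimensions it is well known that fast oscillations add a potential to the slow motion. This was shown for strong constraining forces in \cite{RU,Takens,Bornemann,KMRZ}, under conditions on resonances when there are several fast frequencies. The closest result in mechanism is due to P.~Wright \cite{Wright}. He obtained an $\mathcal{O}(\eps)$ error bound, uniform in the initial data, for a heavy piston between finitely many light particles. As in his model, our light particles do not interact directly with each other, and for this reason no condition on resonances is needed.

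For diatomic chains, a formal multiple-scale expansion at weak nonlinearity is given in \cite{LePi}. The works \cite{GGMV,Maiocchi} show that the total energy of the optical branch is almost conserved for long times at low energy or temperature, but they do not approximate trajectories. We are not aware of an earlier approximation theorem for \eqref{heavy}--\eqref{light} outside the regime of \cite{PS}.

To state the results, we describe the $j$th light particle by
$$
w_j:=q_j-\tfrac12(Q_j+Q_{j+1}),\qquad y_j:=\eps\dot q_j,\qquad x_j:=(U_j,w_j,y_j).
$$
If $U$ is frozen, the pair $(w,y)$ moves in the fast time $\tau=t/\eps$ as an oscillator with the Hamiltonian
$$
H(U,w,y):=\tfrac12y^2+V(U,w),\qquad V(U,w):=W(U+w)+W(U-w).
$$
We have $V_w=w\gamma$, where $\gamma(U,w):=\int_{-1}^1W''(U+\sigma w)\,d\sigma$. If $w_+\ge0$ and $\gamma(U,w)>0$ for $|w|\le w_+$, then the orbit through $(w_+,0)$ is closed, and we call it {\em admissible}. It is a single point if $w_+=0$. Its {\em action} $I$ is the enclosed area divided by $2\pi$, and we denote its energy by $\Phi(U,I)$.

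Let $\cP\subset\R^3$ be the open set of points $(U,w,y)$ on admissible orbits. Let $\cD$ be the set of the corresponding pairs $(U,I)$, which is relatively open in $\R\times[0,\infty)$. If $W''>0$ everywhere, then $\cP=\R^3$ and $\cD=\R\times[0,\infty)$. We write $I_j(t):=I(x_j(t))$. The limit system is the monoatomic chain
\begin{equation}\label{limit}
\ddot Q_j^*=\tfrac12\Phi_U(U_j^*,I_j^*)-\tfrac12\Phi_U(U_{j-1}^*,I_{j-1}^*),\qquad U_j^*:=\tfrac12(Q^*_{j+1}-Q^*_j),
\end{equation}
in which the $I_j^*\ge0$ are constants. Since $\Phi(U,0)=2W(U)$, it reduces to \eqref{mono} when all $I_j^*$ vanish. For the model case $W'(u)=u+u^2$ of \cite{PS},
$$
\Phi(U,I)=2W(U)+I\sqrt{2+4U},\qquad \cD=\{U>-\tfrac12,\ I\ge0\}.
$$
The error of the heavy particles is measured by
$$
\Delta_j(t):=|Q_j(t)-Q_j^*(t)|+|\dot Q_j(t)-\dot Q_j^*(t)|.
$$
A solution is called {\em bounded} if $x_j$ and $\dot Q_j$ are bounded uniformly in $j$ and $t$.

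\begin{theorem}\label{thmain}
Let $W\in C^4(\R)$, let $K\subset\cD$ be compact, and let $M>0$. There are constants $C,\kappa,c_0>0$, depending only on $W,K,M$, with the following property. Let $Q^*$ solve \eqref{limit} on $[0,T]$ with $(U_j^*(t),I_j^*)\in K$ and $|\dot Q_j^*(t)|\le M$ for all $j$ and $t$. Put $a:=\sup_j(I_j^*)^{1/2}$. Suppose that $x_j(0)\in\cP$ for all $j$ and
$$
\sup_{j}\big(\Delta_j(0)+|I_j(0)-I_j^*|\big)\le\delta,\qquad (\delta+\eps a+\eps^2)e^{\kappa T}\le c_0 .
$$
Then \eqref{heavy}--\eqref{light} has a unique bounded solution on $[0,T]$ with these data, and
\begin{equation}\label{main-bound}
\sup_{j}\big(\Delta_j(t)+|I_j(t)-I_j^*|\big)\le C(\delta+\eps a+\eps^2)e^{\kappa t},\qquad t\in[0,T].
\end{equation}
\end{theorem}

For the system \eqref{mono} one derivative less is enough.

\begin{theorem}\label{thmono}
Let $W\in C^3(\R)$, let $K\subset\{W''>0\}$ be compact, and let $M>0$. There are constants $C,\kappa,c_0>0$, depending only on $W,K,M$, with the following property. Let $Q^*$ solve \eqref{mono} on $[0,T]$ with $U_j^*(t)\in K$ and $|\dot Q_j^*(t)|\le M$ for all $j$ and $t$. Suppose that
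$$
\sup_j\Delta_j(0)\le\delta,\qquad \sup_j\big(|w_j(0)|+|y_j(0)|\big)\le a,\qquad(\delta+a^2+\eps^2)e^{\kappa T}\le c_0 .
$$
Then \eqref{heavy}--\eqref{light} has a unique bounded solution on $[0,T]$ with these data, and
$$
\sup_j\Delta_j(t)\le C(\delta+a^2+\eps^2)e^{\kappa t},\qquad \sup_j\big(w_j(t)^2+y_j(t)^2\big)\le C(a^2+\eps^2)e^{\kappa t}.
$$
\end{theorem}

\begin{remark}{\rm
The case $\delta,a=\mathcal{O}(\eps)$ of Theorem \ref{thmono} gives the estimate of \cite{PS}, without smallness or decay of $Q^*$. If the heavy particles start on $Q^*$, their error improves from $\mathcal{O}(\eps)$ to $\mathcal{O}(\eps^2)$. It is still $\mathcal{O}(\eps)$ for $a=\eps^{1/2}$. In both theorems $T$ may be a small multiple of $|\log\eps|$, at the cost of a small power of $\eps$.}
\end{remark}

We next allow unbounded data. Assume that $W\in C^4(\R)$ satisfies
\begin{equation}\label{hyp}
W(0)=W'(0)=0,\qquad W''>0,\qquad |W'''|+|W''''|\le C_WW''\quad\text{on }\R .
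\end{equation}
The last condition holds for every polynomial with $W''>0$ and for the Toda potential $e^u-1-u$. The energy of the $j$th cell is $h_j:=\frac12\dot Q_j^2+H(x_j)$ for \eqref{heavy}--\eqref{light}, and $h_j^*:=\frac12(\dot Q_j^*)^2+\Phi(U_j^*,I_j^*)$ for \eqref{limit}. Put
$$
A_j(t):=\sup_{n\ge0}\frac1{2n+1}\sum_{|i-j|\le n}h_i(t).
$$
The data have {\em finite energy density} if $A_j(0)<\infty$ for one $j$, and hence for all $j$. A solution is {\em tempered} if $A_0(t)$ is bounded on bounded time intervals. The same term is used for \eqref{limit}, with $h_i^*$ in place of $h_i$.

\begin{theorem}\label{thdens}
Assume \eqref{hyp}. For all data of finite energy density, \eqref{heavy}--\eqref{light} has a unique global tempered solution. So has \eqref{limit} with $Q^*(0)=Q(0)$, $\dot Q^*(0)=\dot Q(0)$ and $I_j^*=I_j(0)$. For all $T,A>0$ there is $C=C(W,T,A)$ such that, for all $\eps\in(0,1)$,
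\begin{equation}\label{dens-bound}
\sup_{t\in[0,T]}\big(\Delta_j(t)+|I_j(t)-I_j(0)|\big)\le C\eps\qquad\text{whenever }A_j(0)\le A.
\end{equation}
If the total energy is finite, then moreover $|I_j(t)^{1/2}-I_j(0)^{1/2}|\le C\eps(1+t)$ for all $j$ and all $t\ge0$, with $C$ depending only on $W$ and the energy.
\end{theorem}

\begin{remark}{\rm
In the Gibbs state at temperature $\Theta$ and zero pressure, the vectors $(\dot Q_j,x_j)$ are independent, with density proportional to $e^{-h_j/\Theta}$. This law does not depend on $\eps$. By the law of large numbers, $A_j(0)<\infty$ almost surely. Hence each heavy particle converges almost surely, with rate $\eps$, to its counterpart in \eqref{limit}. The triples $(\dot Q_j^*(0),U_j^*(0),I_j^*)$ are independent with density proportional to $e^{-h_j^*/\Theta}$. The thermal limit of the periodic diatomic chain is thus a chain with independent random bonds $\Phi(\cdot,I_j^*)$.}
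\end{remark}

\begin{theorem}\label{thsharp}
The estimates of Theorems \ref{thmain} and \ref{thmono} are optimal in the following sense. In each case $\delta=0$, and $c,C>0$ do not depend on $\eps$ or $a$.
\begin{enumerate}
\item[(a)] Let $W'(u)=u$. For every $a\in[0,1]$ there are data in Theorem \ref{thmain} with $\Delta_0(1)\ge c(\eps a+\eps^2)$.
\item[(b)] Let $W\in C^4$ satisfy $W''(u_0)>0$ and $W'''(u_0)\ne0$ for some $u_0$. There is $t_0>0$ such that, for $C\eps\le a\le c$, there are data in Theorem \ref{thmono} with $\Delta_0(t_0)\ge ca^2$.
\item[(c)] Let $W'(u)=u+u^3$. There is a time-periodic bounded solution $Q^*$ of \eqref{mono} such that, for all small $\eps$, there are data with $\sup_j(|w_j(0)|+|y_j(0)|)\le C\eps$ and a time $t_\eps\le C|\log\eps|$ for which $\sup_j\Delta_j(t_\eps)\ge c$.
\end{enumerate}
\end{theorem}

\begin{remark}{\rm
By (b), the system \eqref{mono} is in general not the limit of \eqref{heavy}--\eqref{light} unless $a\to0$. Our theorems do not approximate the phases of the light particles. For non-convex $W$, they do not cover motions which leave $\cP$.}
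\end{remark}

In Section \ref{seccoord} we average the equations cell by cell. The device is classical \cite{AKN}, but we need explicit bounds which hold down to $I=0$ and up to large energies. Theorems \ref{thmain} and \ref{thmono} are proved in Section \ref{secerror}. Section \ref{secgen} treats unbounded data by means of convexity estimates for $\Phi$. Section \ref{secopt} contains the proof of Theorem \ref{thsharp}.

\section{Change of coordinates}\label{seccoord}

The variables $U_j$ and $w_j$ are those of \cite{HW,PS}. Let
$$
v_j:=\dot Q_j,\qquad\alpha_j:=\tfrac12(v_{j+1}-v_j),\qquad\beta_j:=\tfrac12(v_{j+1}+v_j).
$$
Then \eqref{heavy}--\eqref{light} becomes
\begin{equation}\label{sys}
\begin{aligned}
\dot U_j&=\alpha_j,&\qquad\dot v_j&=W'(U_j+w_j)-W'(U_{j-1}-w_{j-1}),\\
\dot w_j&=\eps^{-1}y_j-\beta_j,&\qquad\dot y_j&=-\eps^{-1}V_w(U_j,w_j).
\end{aligned}
\end{equation}
For fixed $\eps$ this is a differential equation in $(\ell^\infty)^4$ with a locally Lipschitz right-hand side. Bounded solutions therefore exist locally, are unique, and can be continued as long as they stay bounded. Since $2W'(U\pm w)=V_U\pm V_w$, we have
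\begin{equation}\label{momentum}
\frac d{dt}\Big(v_j+\frac\eps2(y_j+y_{j-1})\Big)=\tfrac12V_U(U_j,w_j)-\tfrac12V_U(U_{j-1},w_{j-1}).
\end{equation}
For every $C^1$ function $f(U,w,y)$,
\begin{equation}\label{chain}
\frac d{dt}f(x_j)=\eps^{-1}Lf(x_j)+D_jf(x_j),\qquad L:=y\partial_w-V_w\partial_y,\quad D_j:=\alpha_j\partial_U-\beta_j\partial_w .
\end{equation}

We write $\langle f\rangle$ for the time average of $f$ over an orbit of the frozen oscillator. For $\Lambda\ge2$, a point of $\cP$ is called {\em $\Lambda$-regular} if its orbit satisfies $w_+\le\Lambda$ and
$$
\gamma(U,w)\ge\Lambda^{-1},\qquad|W^{(k)}(U+w)|\le\Lambda\qquad\text{for }|w|\le w_+,\ 1\le k\le4 .
$$
Throughout this section $W\in C^4$, and $N$ denotes absolute constants which may increase from line to line.

\begin{lemma}\label{lemosc}
We have $I\in C^1(\cP)$, $\Phi\in C^2(\cD)$, $\omega:=\Phi_I>0$ and $\Phi_U=\langle V_U\rangle$. As functions on $\cP$, both $\omega$ and $\Phi_U$ are of class $C^2$. There is $\chi\in C^2(\cP)$ such that
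\begin{equation}\label{homological}
L\chi=V_U-\Phi_U,\qquad I_U=L(\chi/\omega),\qquad I_w=-L(y/\omega).
\end{equation}
At every $\Lambda$-regular point and for $f\in\{\chi,\ \chi/\omega,\ y/\omega\}$,
\begin{equation}\label{tame}
I+|\Phi_{UI}|\le\Lambda^N,\qquad|w|+|y|+|f|+|f_U|+|f_w|\le\Lambda^NI^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put
$$
\mu(U,w):=\Big(2\int_0^1\sigma\gamma(U,\sigma w)\,d\sigma\Big)^{1/2},\qquad s:=w\mu(U,w).
$$
Then $V=2W(U)+\frac12s^2$ and $s_w=\gamma/\mu>0$. Hence $(U,s,y)$ are $C^2$ coordinates on $\cP$, and $g:=\partial w/\partial s=\mu/\gamma$ is a positive $C^2$ function of $(U,s)$, even in $s$. The orbits are the circles $s^2+y^2=\rho^2$, and $L=g^{-1}(y\partial_s-s\partial_y)$.

Let $R_\theta$ be the rotation generated by $y\partial_s-s\partial_y$, and put $\bar f:=\frac1{2\pi}\int_0^{2\pi}f\circ R_\theta\,d\theta$. Along an orbit $d\tau=g\,d\theta$, so that $\langle f\rangle=\overline{gf}/\bar g$. The functions $\bar g$ and $\langle V_U\rangle$ are $C^2$ in $(U,s,y)$. They are also $C^2$ in $(U,\rho)$ and even in $\rho$. Therefore they are $C^1$ in $(U,e)$, where $e:=\frac12\rho^2\ge0$.

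Since $dw\,dy=g\,ds\,dy$, we have $I=\int_0^e\bar g\,de'$. By the inverse function theorem, $\Phi=2W(U)+e$ is $C^1$ in $(U,I)$, and $\Phi_I=1/\bar g$. Differentiating $\pi I=\int_{-w_+}^{w_+}\sqrt{2(\Phi-V)}\,dw$ with respect to $U$ at fixed $I$ gives $\Phi_U=\langle V_U\rangle$. Both first derivatives of $\Phi$ are thus $C^1$ on $\cD$.

The function $\psi:=g\,(V_U-\Phi_U)$ satisfies $\bar\psi=0$. Define
$$
\chi:=\frac1{2\pi}\int_0^{2\pi}\theta\ \psi\circ R_\theta\,d\theta .
$$
Integration by parts gives $(y\partial_s-s\partial_y)\chi=\psi$, which is the first identity in \eqref{homological}. Differentiating $\Phi(U,I(U,w,y))=H$ gives $\omega I_U=V_U-\Phi_U$ and $\omega I_w=V_w=-Ly$. The other two identities follow because $L\omega=0$.

It remains to prove \eqref{tame}. On and inside the orbit of a $\Lambda$-regular point, $\gamma$ and $\mu^2$ lie in $[\Lambda^{-1},2\Lambda]$. Hence $\mu,\gamma,g,\bar g$ lie in $[\Lambda^{-N},\Lambda^N]$. By the formulas above, the derivatives of order at most two of $s$, $w$, $g$, $\bar g$, $\langle V_U\rangle$, $\chi$ are polynomials, or averages of polynomials, in bounded quantities and in the reciprocals of these four functions. They are therefore bounded by $\Lambda^N$. So is $\Phi_{UI}=\omega\rho^{-1}\partial_\rho\langle V_U\rangle$, because $\partial_\rho\langle V_U\rangle$ vanishes at $\rho=0$. Moreover $\rho\le\Lambda^N$ and $\Lambda^{-N}\rho^2\le I\le\Lambda^N\rho^2$.

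Finally, $\psi$, $\chi$ and $\chi/\omega$ are even under $(w,y)\mapsto(-w,-y)$ and vanish at $w=y=0$. Thus $f$, $f_U$ and $f_w$ vanish at $w=y=0$ for $f=\chi$ and $f=\chi/\omega$. The same is evident for $f=y/\omega$. The mean value theorem along a radius completes the proof.
\end{proof}

In particular, with $\omega_0(U):=\omega(U,0)=\sqrt{2W''(U)}$, we have
\begin{equation}\label{expansion}
\Phi_U(U,I)=2W'(U)+I\omega_0'(U)+o(I)\qquad\text{as }I\to0,
\end{equation}
locally uniformly in $U$.

\begin{lemma}\label{lemav}
Fix $j$. Let a solution of \eqref{sys} be such that, on $[0,T]$ and for $|i-j|\le1$, the points $x_i$ are $\Lambda$-regular and $|v_i|\le\Lambda$. Then
\begin{equation}\label{action}
|I_j(t)^{1/2}-I_j(0)^{1/2}|\le\Lambda^N\eps(1+t),\qquad t\in[0,T].
\end{equation}
Moreover, $P_j:=v_j+\frac\eps2(y_j+y_{j-1})-\frac\eps2\big(\chi(x_j)-\chi(x_{j-1})\big)$ satisfies
\begin{equation}\label{residual}
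|P_j-v_j|+\Big|\dot P_j-\tfrac12\Phi_U(U_j,I_j)+\tfrac12\Phi_U(U_{j-1},I_{j-1})\Big|\le\Lambda^N\eps\big(I_j^{1/2}+I_{j-1}^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $LI=0$, formulas \eqref{chain} and \eqref{homological} give $\dot I_j=\alpha_jL(\chi/\omega)+\beta_jL(y/\omega)$, where all functions are evaluated at $x_j$. Put $J_j:=I_j-\eps\alpha_j\chi/\omega-\eps\beta_jy/\omega$. By \eqref{chain},
$$
\dot J_j=-\eps\Big(\dot\alpha_j\,\chi/\omega+\dot\beta_j\,y/\omega+\alpha_jD_j(\chi/\omega)+\beta_jD_j(y/\omega)\Big).
$$
The accelerations of the heavy particles contain no factor $\eps^{-1}$. Indeed, $|\dot\alpha_j|,|\dot\beta_j|\le2\Lambda$ by \eqref{sys}. Hence \eqref{tame} yields $|J_j-I_j|+|\dot J_j|\le\Lambda^N\eps I_j^{1/2}$.

Let $m:=\max_{[0,t]}I_j^{1/2}$, $m_0:=I_j(0)^{1/2}$ and $\sigma:=\Lambda^N\eps(2+t)$. Then $|I_j(t')-m_0^2|\le\sigma m$ for all $t'\le t$, and so $m\le m_0+\sigma$. If $m_0\ge\sigma$, then $|I_j(t)^{1/2}-m_0|\le\sigma m/m_0\le2\sigma$. If $m_0<\sigma$, then both $I_j(t)^{1/2}$ and $m_0$ lie in $[0,2\sigma]$. This proves \eqref{action}.

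By \eqref{chain} and \eqref{homological}, $\eps\frac d{dt}\chi(x_i)=V_U(U_i,w_i)-\Phi_U(U_i,I_i)+\eps D_i\chi(x_i)$. Together with \eqref{momentum}, this gives
$$
\dot P_j=\tfrac12\Phi_U(U_j,I_j)-\tfrac12\Phi_U(U_{j-1},I_{j-1})-\tfrac\eps2\big(D_j\chi(x_j)-D_{j-1}\chi(x_{j-1})\big).
$$
Now \eqref{residual} follows from \eqref{tame}.
\end{proof}

Integrating \eqref{residual}, we obtain
\begin{equation}\label{integrated}
v_j(t)=v_j(0)+\frac12\int_0^t\big[\Phi_U(U_j,I_j)-\Phi_U(U_{j-1},I_{j-1})\big]dt'+{\rm Res}_j(t),
\end{equation}
where $|{\rm Res}_j(t)|\le\Lambda^N\eps(1+t)\max_{[0,t]}\big(I_j^{1/2}+I_{j-1}^{1/2}\big)$.

\section{The error estimates}\label{secerror}

In this section, constants depend only on $W$, $K$ and $M$.

\begin{proof}[Proof of Theorem \ref{thmain}]
Let $K_r$ be the closed $2r$-neighborhood of $K$ in $\R\times[0,\infty)$, with $r\in(0,1)$ so small that $K_r\subset\cD$. The points of $\cP$ with $(U,I)\in K_r$ form a compact set. They are therefore $\Lambda$-regular for a single $\Lambda\ge M+1$.

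Let $d(t)$ be the left-hand side of \eqref{main-bound}, and put $\eta:=\delta+\eps a+\eps^2$. If $c_0<r$, then $d(0)<r$. We work on the maximal subinterval of $[0,T]$ on which the solution exists, stays in $\cP$ and satisfies $d\le r$. There $d$ is continuous, and the segment from $(U_j^*,I_j^*)$ to $(U_j,I_j)$ lies in $K_r$. In particular, Lemma \ref{lemav} applies to all $j$.

By \eqref{action}, $I_j(t)^{1/2}\le a+\delta^{1/2}+C\eps(1+t)$. Since $\eps\delta^{1/2}\le\delta+\eps^2$, it follows that
$$
|I_j(t)-I_j(0)|+|{\rm Res}_j(t)|\le C\eps(1+t)\big(a+\delta^{1/2}+\eps(1+t)\big)\le C(1+t)^2\eta .
$$
We subtract the integrated form of \eqref{limit} from \eqref{integrated}, use that $\nabla\Phi_U$ is bounded on $K_r$, and integrate once more to estimate $Q_j-Q_j^*$. The result is
$$
d(t)\le C(1+t)^2\eta+C\int_0^td(t')\,dt' .
$$
Gronwall's inequality gives $d(t)\le C\eta e^{\kappa t}\le Cc_0$. For $Cc_0\le r/2$, the solution stays in a compact subset of $\cP$ and the bound $d\le r$ is never attained. The subinterval is therefore all of $[0,T]$.
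\end{proof}

\begin{proof}[Proof of Theorem \ref{thmono}]
Choose $r\in(0,1)$ such that $W''$ has a positive lower bound on the $2r$-neighborhood of $K$. We work on the maximal subinterval on which $d(t):=\sup_j\Delta_j(t)\le r$ and $\sup_j(|w_j|+|y_j|)\le r$. There $\alpha_j$, $\beta_j$ and $\dot\beta_j$ are bounded. Put
$$
z_j:=y_j-\eps\beta_j,\qquad e_j:=\tfrac12z_j^2+V(U_j,w_j)-2W(U_j),
$$
so that $e_j$ is comparable to $z_j^2+w_j^2$. By \eqref{sys}, $\eps\dot w_j=z_j$ and $\eps\dot z_j=-V_w-\eps^2\dot\beta_j$. Since $W\in C^3$, we have $|V_U(U_j,w_j)-2W'(U_j)|\le Cw_j^2$. Hence
$$
\dot e_j=\alpha_j\big(V_U(U_j,w_j)-2W'(U_j)\big)-\eps z_j\dot\beta_j\le C(e_j+\eps^2),
$$
and $w_j^2+y_j^2\le C(a^2+\eps^2)e^{Ct}$.

Consequently, the right-hand side of \eqref{momentum} differs from $W'(U_j)-W'(U_{j-1})$ by at most $C(a^2+\eps^2)e^{Ct}$. The term $\frac\eps2(y_j+y_{j-1})$ obeys the same bound. Integrating \eqref{momentum} and subtracting the integrated form of \eqref{mono}, we find
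$$
d(t)\le C(\delta+a^2+\eps^2)e^{Ct}+C\int_0^td(t')\,dt' .
$$
Gronwall's inequality gives the asserted bound. For small $c_0$ the two estimates strictly improve the conditions which define the subinterval, so they hold on $[0,T]$.
\end{proof}

\section{Generalization to unbounded data}\label{secgen}

We now assume \eqref{hyp}. As in the theory of infinite anharmonic crystals \cite{LLL,BM}, we bound the local energy and then iterate an integral inequality over growing intervals. Two further points are needed here. The energy bound must be uniform in $\eps$. Also, the Lipschitz constant of the averaged force must grow slowly with the energy, although the constants in Lemma \ref{lemosc} may grow exponentially.

Convexity gives $|u|\le C(1+W(u))$. Integrating $|W'''|\le C_WW''$ once and twice gives $W''\le C(1+|W'|)$ and $|W'|\le C(|u|+W)$. Also $W''(u)\ge W''(0)e^{-C_W|u|}$. Therefore
\begin{equation}\label{growth}
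|u|+\sum_{k=1}^4|W^{(k)}(u)|\le C(1+W(u)),\qquad\frac1{W''(u)}\le e^{C(1+W(u))}.
\end{equation}
On an orbit of energy $E$ we have $W(U+w)\le E$ for $|w|\le w_+$. Hence
\begin{equation}\label{regular}
\text{every point with }H\le E\text{ is $\Lambda$-regular with }\Lambda=e^{C(1+E)}.
\end{equation}

\begin{lemma}\label{lemconvex}
If $W\in C^4$ and $W''>0$ on $\R$, then $\Phi$ is a convex function of $(U,I^{1/2})$, and
$$
0\le\Phi_{UU}\le16\,\langle V_{ww}\rangle .
$$
Under \eqref{hyp} it follows that $|\Phi_U|+|\Phi_{UU}|\le C(1+\Phi)$.
\end{lemma}

\begin{proof}
Let $S(U,E):=\{(w,y):H(U,w,y)\le E\}$. Take two pairs $(U^i,I^i)$, $i=0,1$, and put $E^i:=\Phi(U^i,I^i)$. For $\sigma\in[0,1]$, let $(U^\sigma,E^\sigma):=(1-\sigma)(U^0,E^0)+\sigma(U^1,E^1)$. Since $H$ is convex on $\R^3$,
$$
S(U^\sigma,E^\sigma)\supset(1-\sigma)S(U^0,E^0)+\sigma S(U^1,E^1).
$$
The Brunn--Minkowski inequality \cite{Gardner} states that $|(1-\sigma)S_0+\sigma S_1|^{1/2}\ge(1-\sigma)|S_0|^{1/2}+\sigma|S_1|^{1/2}$ for nonempty compact convex sets in the plane. So the action of the orbit with parameters $(U^\sigma,E^\sigma)$ is at least $\big((1-\sigma)\sqrt{I^0}+\sigma\sqrt{I^1}\big)^2$. As $\Phi$ increases with $I$, this proves the convexity. In particular $\Phi_{UU}\ge0$.

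By continuity, it suffices to prove the upper bound for $I>0$. Write
$$
[f](U,E):=\oint_{H=E}f\,d\tau=\partial_E\iint_{S(U,E)}f\,dw\,dy .
$$
Then $\partial_U[f]=[f_U]-\partial_E[fV_U]$. Fix $I$ and let $G(U,w):=V_U(U,w)-\Phi_U(U,I)$. We differentiate the identity $[G](U,\Phi(U,I))=0$ with respect to $U$ and obtain
$$
[1]\,\Phi_{UU}=[V_{UU}]-\partial_E[G^2].
$$
Let $B:=wV_w+y^2$. By convexity, $B\ge e:=E-2W(U)>0$ on the orbit. The vector field $X:=(w,y)/B$ satisfies $X\cdot\nabla H=1$. Thus $[G^2]$ is the flux of $G^2X$ through the orbit, and the divergence theorem gives $\partial_E[G^2]=[{\rm div}(G^2X)]$. With $\xi:=wG/B$, we compute
$$
{\rm div}(G^2X)=2\xi V_{Uw}-\xi^2V_{ww}+G^2\,wV_w/B^2 .
$$
The last term is nonnegative, and $|V_{Uw}|\le V_{ww}=V_{UU}$. Hence
$$
\Phi_{UU}\le\big\langle(1+|\xi|)^2V_{ww}\big\rangle .
$$

It remains to show that $|\xi|\le3$. From $|V_{Uw}|\le V_{ww}$ we get $|V_U(U,w)-V_U(U,0)|\le|V_w|$, and so $|G|\le|V_w|+\langle|V_w|\rangle$. The total variation of $y$ over one period is $[|V_w|]=4\sqrt{2e}$, and the period $[1]$ is at least $4w_+/\sqrt{2e}$. Therefore $\langle|V_w|\rangle\le2e/w_+$, and $|wG|\le wV_w+2e\le3B$.

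The last assertion follows from \eqref{growth}, since $\Phi_U=\langle V_U\rangle$ and $V\le\Phi$ on the orbit.
\end{proof}

\begin{lemma}\label{lemenergy}
Every tempered solution of \eqref{sys} or \eqref{limit} with $A_0(0)\le A$ has cell energies at most $C(1+|j|)$ on $[0,T]$, and $A_0(t)\le C$ there. The constant $C$ depends only on $W$, $T$ and $A$.
\end{lemma}

\begin{proof}
We write $h_j$ and $v_j$ for the cell energy and the heavy velocity in either system. Direct differentiation gives $\dot h_j=F_{j+1}-F_j$. The flux is $F_j=v_jW'(U_{j-1}-w_{j-1})$ for \eqref{sys}, and $F_j=\frac12v_j\Phi_U(U^*_{j-1},I^*_{j-1})$ for \eqref{limit}. It does not involve the velocities of the light particles. By \eqref{growth} and Lemma \ref{lemconvex},
$$
|F_j|\le C_1h_j^{1/2}(1+h_{j-1}),
$$
where $C_1$ depends only on $W$. Let $\varphi(x):=\min\{1,(2-|x|)_+\}$. For an integer $R\ge1$, put
$$
m(t):=\sup_{n\ge R}\frac1n\sum_j\varphi(j/n)\big(1+h_j(t)\big).
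$$
This function is locally bounded, $m(0)\le5(1+A)$, and $\sum_{|j|\le n}(1+h_j)\le nm$ for $n\ge R$. Summation by parts gives, for $n\ge R$,
$$
\frac d{dt}\,\frac1n\sum_j\varphi(j/n)h_j\le\frac1{n^2}\sum_{|j|\le2n}|F_j|\le\frac{C_1}{n^2}(3nm)^{3/2}.
$$
Hence $m(t)\le5(1+A)+6C_1R^{-1/2}\int_0^tm^{3/2}\,dt'$. If $R$ is large in terms of $C_1$, $T$ and $A$, comparison with the corresponding differential equation yields $m\le10(1+A)$ on $[0,T]$. Thus $\sum_{|j|\le n}h_j\le10(1+A)\max\{n,R\}$ for all $n$.
\end{proof}

\begin{lemma}\label{lemiter}
Let $\nu\ge0$. Suppose that continuous functions $d_n$ on $[0,T]$, $n\ge0$, satisfy $0\le d_n\le C(n+1)$ and
$$
d_n(t)\le\nu e^{C(n+1)}+C(n+1)\int_0^t(t-t')\,d_{n+1}(t')\,dt' .
$$
Then $d_n\le C'\nu$, where $C'$ depends only on $C$, $T$ and $n$.
\end{lemma}

\begin{proof}
Iterating the inequality $m$ times gives
$$
d_n(t)\le\nu\sum_{i=0}^{m-1}e^{C(n+i+1)}\,\frac{(n+i)!}{n!}\,\frac{(CT^2)^i}{(2i)!}+C\,\frac{(n+m+1)!}{n!}\,\frac{(CT^2)^m}{(2m)!}.
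$$
By the ratio test, the series converges and the last term tends to zero as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdens}]
{\em Existence.} For data in $(\ell^2)^4$, the system \eqref{sys} has a local solution in this space, and $\sum_jh_j$ is conserved. By \eqref{growth} the solution is bounded in $(\ell^\infty)^4$. Its $\ell^2$ norm then grows at most exponentially, so it is global. The same argument applies to \eqref{limit}, written for $(U^*,\dot Q^*)$, if only finitely many $I_j^*$ are nonzero.

For general data, we replace the variables of the cells $|j|>n_0$ by zero. Lemma \ref{lemenergy} bounds the resulting solutions uniformly in $n_0$, and the equations then bound their derivatives. By the Arzel\`a--Ascoli theorem, a subsequence converges in each coordinate, locally uniformly in $t$, to a tempered solution. The displacements are recovered from $Q_j(t)=Q_j(0)+\int_0^tv_j\,dt'$.

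{\em Uniqueness.} Take two tempered solutions with the same data. Let $d_n$ be the largest difference of their displacements in the cells $|j|\le n$. By Lemma \ref{lemenergy}, $d_n\le C(n+1)$. Since $W$ and $\Phi(\cdot,I)$ are convex, they are at most $C(n+1)$ between the strains of the two solutions in the cells $|j|\le n+1$. By \eqref{growth} and Lemma \ref{lemconvex}, the forces in the cells $|j|\le n$ differ by at most $C(n+1)d_{n+1}$. Lemma \ref{lemiter} with $\nu=0$ gives $d_n=0$. In this step the constant for \eqref{sys} may depend on $\eps$.

{\em The error estimate.} By translation invariance we may prove \eqref{dens-bound} for $j=0$. From now on, constants depend only on $W$, $T$ and $A$. Since $h_j^*(0)=h_j(0)$, Lemma \ref{lemenergy} gives $h_j+h_j^*\le C(1+|j|)$ on $[0,T]$. By \eqref{regular}, Lemma \ref{lemav} applies at site $j$ with $\Lambda=e^{C(1+|j|)}$. Hence
\begin{equation}\label{local}
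|I_j(t)^{1/2}-I_j(0)^{1/2}|+|I_j(t)-I_j(0)|+|{\rm Res}_j(t)|\le\eps e^{C(1+|j|)}.
\end{equation}
Join $(U_j^*,(I_j^*)^{1/2})$ to $(U_j,I_j^{1/2})$ by a straight segment. By the convexity in Lemma \ref{lemconvex}, $\Phi\le C(1+|j|)$ along this segment. There $|\Phi_{UU}|\le C(1+|j|)$, while $2I^{1/2}|\Phi_{UI}|\le e^{C(1+|j|)}$ by \eqref{tame} and \eqref{regular}. With \eqref{local} we obtain
$$
|\Phi_U(U_j,I_j)-\Phi_U(U_j^*,I_j^*)|\le C(1+|j|)\,|U_j-U_j^*|+\eps e^{C(1+|j|)}.
$$
Let $d_n:=\max_{|j|\le n}|Q_j-Q_j^*|$. Subtracting the integrated form of \eqref{limit} from \eqref{integrated} gives
$$
\max_{|j|\le n}|\dot Q_j(t)-\dot Q_j^*(t)|\le\eps e^{C(n+1)}+C(n+1)\int_0^td_{n+1}(t')\,dt' .
$$
The energy bound gives $d_n\le C(n+1)$. After one more integration, Lemma \ref{lemiter} applies with $\nu=\eps$ and yields $d_1\le C\eps$. The last display with $n=0$ and the bound \eqref{local} now give \eqref{dens-bound}.

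If the total energy is finite, then the data belong to $(\ell^2)^4$ and the energy is conserved. By \eqref{regular}, a single $\Lambda$ serves for all $j$ and $t\ge0$. The last assertion is then \eqref{action}.
\end{proof}

\section{Optimality}\label{secopt}

We prove the three parts of Theorem \ref{thsharp} in turn.

\medskip
{\em (a)} Take $Q_j(0)=q_j(0)=0$, $\dot Q_j(0)=-1$ and $y_j(0)=b:=2^{3/4}a$ for all $j$. Then $I_j(0)=a^2$ and $Q_j^*(t)=-t$. The solution of \eqref{heavy}--\eqref{light} does not depend on $j$. With $\Omega^2:=2+2\eps^{-2}$, one finds
$$
Q_j(t)-Q_j^*(t)=\frac{\eps b+\eps^2}{1+\eps^2}\Big(t-\frac{\sin\Omega t}\Omega\Big).
$$
Since $\Omega\ge2$, the claim follows.

\medskip
{\em (b)} Take $Q_j(0)=2u_0j$, $\dot Q_j(0)=0$ and $w_j(0)=0$ for all $j$. Let $y_0(0)=a$ and $y_j(0)=0$ for $j\ne0$. The solution of \eqref{mono} with these heavy data is stationary. The action $I:=I_0(0)$ is comparable to $a^2$, and all other actions vanish.

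Let $Q(0)+R(t)$ be the solution of \eqref{limit} with these actions and data. Then $|\ddot R_j|\le C(I+\sup_i|R_i|)$. For small $I$, this solution therefore exists on $[0,1]$ and satisfies $\sup_j|R_j(t)|\le CIt^2$. By \eqref{expansion},
$$
\ddot R_0=\tfrac12\omega_0'(u_0)I+o(I)+\mathcal{O}(It^2),\qquad\omega_0'(u_0)=W'''(u_0)/\omega_0(u_0)\ne0 .
$$
Hence $|R_0(t_0)|\ge2ca^2$ for a small fixed $t_0>0$ and all small $a$. By Theorem \ref{thmain}, $|Q_0(t_0)-R_0(t_0)|\le C(\eps a+\eps^2)$. This is at most $ca^2$ if $a/\eps$ is large enough.

\medskip
{\em (c)} Let $Y$ be a nonconstant solution of $\ddot Y=-2W'(Y)$, with minimal period $2\tau_0$. Then $Y(t+\tau_0)=-Y(t)$, and $Q_j^*:=-(-1)^jY(t)$ solves \eqref{mono} with $U_j^*=(-1)^jY$. The instability of this mode is well known \cite{BB}. We include a short proof, and then show that the light particles trigger it.

{\em Linear instability.} For perturbations $r(t)e^{ikj}$, the linearization of \eqref{mono} is Hill's equation
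\begin{equation}\label{hill}
\ddot r+2\sigma W''(Y)\,r=0,\qquad\sigma=\sin^2(k/2),
\end{equation}
whose coefficient has the period $\tau_0$. Let $0<\sigma_1\le\sigma_2$ be the two lowest values of $\sigma$ for which there is a nonzero solution with $r(t+\tau_0)=-r(t)$. By \cite[Chapter 8, Theorem 3.1]{CL}, these are the only such values whose eigenfunctions have exactly one zero in $[0,\tau_0)$. For $\sigma_1<\sigma<\sigma_2$, equation \eqref{hill} has a Floquet multiplier outside the unit circle.

The solution $r=\dot Y$ shows that $1\in\{\sigma_1,\sigma_2\}$. The test function $Y$ in the Rayleigh quotient gives
$$
\sigma_1\le\frac{\int_0^{\tau_0}\dot Y^2\,dt}{\int_0^{\tau_0}2W''(Y)Y^2\,dt}=\frac{\int_0^{\tau_0}(Y^2+Y^4)\,dt}{\int_0^{\tau_0}(Y^2+3Y^4)\,dt}<1 .
$$
So there is an even integer $p$ such that \eqref{hill} is unstable for some $k\in\frac{2\pi}p\Z$. Let $\lambda>0$ be the largest Floquet exponent among these wave numbers, and let $k$ be a wave number at which it is attained. Then $k\notin\pi\Z$, since \eqref{hill} has a periodic solution for $\sigma=0$ and for $\sigma=1$.

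Write the linearization on $p$-periodic sequences as $\dot Z=\mathcal{A}(t)Z$, with $Z\in\R^{2p}$. Each Fourier block either has two distinct multipliers off the unit circle or grows at most linearly. The propagator from $t'$ to $t\ge t'$ is therefore bounded by $Ce^{\lambda(t-t')}$.

{\em The forcing.} Put $b_j:=1+(-1)^j\cos kj\ge0$. Since $\omega_0'$ is odd,
$$
G_j:=\tfrac12b_j\omega_0'(U_j^*)-\tfrac12b_{j-1}\omega_0'(U_{j-1}^*)=\omega_0'(Y)\Big[(-1)^j+\tfrac12\big(\cos kj-\cos k(j-1)\big)\Big].
$$
Let $Z_1$ solve $\dot Z_1=\mathcal{A}Z_1+(0,G)$ with $Z_1(0)=0$. Then $|Z_1(t)|\le C_1e^{\lambda t}$. The coefficient $r$ of $e^{ikj}$ in $Z_1$ solves \eqref{hill} with the right-hand side $c_k\omega_0'(Y)$, where $c_k=\frac14(1-e^{-ik})\ne0$.

Let $r_-$ be the Floquet solution of \eqref{hill} which decays like $e^{-\lambda t}$. The function $t\mapsto\int_t^\infty r_-\omega_0'(Y)\,dt'$ is not constant. After shifting the time origin of $Y$, we may assume that it is nonzero at $t=0$. Then
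$$
r_-\dot r-\dot r_-r\to c_k\int_0^\infty r_-\,\omega_0'(Y)\,dt\ne0\qquad\text{as }t\to\infty .
$$
Hence $|Z_1(t)|\ge c_1e^{\lambda t}$ for large $t$, with some $c_1\in(0,C_1]$.

{\em The nonlinear estimate.} Let $\Gamma\ge1$ be a constant to be chosen, and let $\eps$ be small in terms of $\Gamma$. Take $Q(0)=Q^*(0)$, $\dot Q(0)=\dot Q^*(0)$ and $y_j(0)=0$. Choose $w_j(0)\ge0$ such that $I_j(0)=\Gamma\eps^2b_j$. Then $|w_j(0)|\le C\Gamma^{1/2}\eps$.

The solution is $p$-periodic in $j$, and its energy per period is bounded independently of $\eps$ and $\Gamma$. So Lemma \ref{lemav} applies for all $t\ge0$ with a fixed $\Lambda$. It gives
$$
I_j(t)=\Gamma\eps^2b_j+\mathcal{O}\big(\Gamma^{1/2}\eps^2(1+t)^2\big).
$$
Put $Z:=(Q-Q^*,P-\dot Q^*)$. By \eqref{residual} and \eqref{expansion}, we have $|Z(0)|\le C\Gamma^{1/2}\eps^2$ and, for $t\le3\lambda^{-1}|\log\eps|$,
$$
\dot Z=\mathcal{A}Z+\Gamma\eps^2(0,G)+\mathcal{O}\big(|Z|^2+\Gamma^{1/2}\eps^2(1+t)^2\big).
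$$
The constants here do not depend on $\Gamma$. Let $\zeta(t):=\Gamma\eps^2e^{\lambda t}$. As long as $|Z|\le2C_1\zeta$, Duhamel's formula gives
$$
|Z-\Gamma\eps^2Z_1|\le C_2\big(\Gamma^{-1/2}+\zeta\big)\zeta .
$$
Choose $\Gamma$ large and $\zeta_0>0$ small, so that $|Z(0)|<2C_1\zeta(0)$ and $C_2(\Gamma^{-1/2}+\zeta_0)\le c_1/2$. Then $|Z|\le\frac32C_1\zeta$ up to the time $t_\eps$ defined by $\zeta(t_\eps)=\zeta_0$. For small $\eps$, this time is large and is at most $3\lambda^{-1}|\log\eps|$. Hence $|Z(t_\eps)|\ge c_1\zeta_0/2$. Since $P-\dot Q=\mathcal{O}(\eps)$ by \eqref{residual}, we conclude that $\sup_j\Delta_j(t_\eps)\ge c$. This completes the proof of Theorem \ref{thsharp}. \qed

\begin{thebibliography}{99}

\bibitem{AKN}
V.I. Arnold, V.V. Kozlov, and A.I. Neishtadt.
\newblock {\em Mathematical Aspects of Classical and Celestial Mechanics}, 3rd edition. Springer, 2006.

\bibitem{Bornemann}
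F.~Bornemann.
\newblock {\em Homogenization in Time of Singularly Perturbed Mechanical Systems}. Lecture Notes in Mathematics 1687, Springer, 1998.

\bibitem{BB}
N.~Budinsky and T.~Bountis.
\newblock Stability of nonlinear modes and chaotic properties of 1D Fermi--Pasta--Ulam lattices.
\newblock {\em Physica D}, 8:445--452, 1983.

\bibitem{BM}
P.~Butt\`a and C.~Marchioro.
\newblock Dynamics of infinite classical anharmonic crystals.
\newblock arXiv:1602.01294, 2016.

\bibitem{CL}
E.A. Coddington and N.~Levinson.
\newblock {\em Theory of Ordinary Differential Equations}. McGraw--Hill, 1955.

\bibitem{GGMV}
L.~Galgani, A.~Giorgilli, A.~Martinoli, and S.~Vanzini.
\newblock On the problem of energy equipartition for large systems of the Fermi--Pasta--Ulam type: analytical and numerical estimates.
\newblock {\em Physica D}, 59:334--348, 1992.

\bibitem{Gardner}
R.J. Gardner.
\newblock The Brunn--Minkowski inequality.
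\newblock {\em Bulletin of the American Mathematical Society}, 39:355--405, 2002.

\bibitem{HW}
A.~Hoffman and J.D. Wright.
\newblock Nanopteron solutions of diatomic Fermi--Pasta--Ulam--Tsingou lattices with small mass-ratio.
\newblock {\em Physica D}, 358:33--59, 2017.

\bibitem{JSV}
K.R. Jayaprakash, Yu. Starosvetsky, and A.F. Vakakis.
\newblock New family of solitary waves in granular dimer chains with no precompression.
\newblock {\em Physical Review E}, 83:036606, 2011.

\bibitem{KMRZ}
M.~Klar, K.~Matthies, C.~Reina, and J.~Zimmer.
\newblock Second-order fast-slow dynamics of non-ergodic Hamiltonian systems: thermodynamic interpretation and simulation.
\newblock arXiv:2103.05778, 2021.

\bibitem{LLL}
O.E. Lanford, J.L. Lebowitz, and E.H. Lieb.
\newblock Time evolution of infinite anharmonic systems.
\newblock {\em Journal of Statistical Physics}, 16:453--461, 1977.

\bibitem{LePi}
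S.~Lepri and F.~Piazza.
\newblock Mechanisms for transient localization in a diatomic nonlinear chain.
\newblock arXiv:2106.03405, 2021.

\bibitem{LP}
C.J. Lustri and M.A. Porter.
\newblock Nanoptera in a period-2 Toda chain.
\newblock {\em SIAM Journal on Applied Dynamical Systems}, 17:1182--1212, 2018.

\bibitem{Maiocchi}
A.M. Maiocchi.
\newblock Freezing of the optical-branch energy in a diatomic FPU chain.
\newblock arXiv:1808.09359, 2018.

\bibitem{PS}
D.E. Pelinovsky and G.~Schneider.
\newblock The monoatomic FPU system as a limit of a diatomic FPU system.
\newblock arXiv:2003.00046, 2020.

\bibitem{RU}
H.~Rubin and P.~Ungar.
\newblock Motion under a strong constraining force.
\newblock {\em Communications on Pure and Applied Mathematics}, 10:65--87, 1957.

\bibitem{Takens}
F.~Takens.
\newblock Motion under the influence of a strong constraining force.
\newblock In {\em Global Theory of Dynamical Systems}, Lecture Notes in Mathematics 819, pages 425--445. Springer, 1980.

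\bibitem{Wright}
P.~Wright.
\newblock A simple piston problem in one dimension.
\newblock {\em Nonlinearity}, 19:2365--2389, 2006.

\end{thebibliography}

\end{document}
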